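# Analytic capacity, spectrum and homogenization of planar Dirac operators with nonnegative mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the planar Dirac operator with an arbitrary nonnegative mass is governed by one functional, which interpolates between the total mass and Ahlfors' analytic capacity. We give a necessary and sufficient condition for norm resolvent convergence to an operator with bounded mass, with no assumption on the size, shape, height or arrangement of the inclusions. We also determine every min–max eigenvalue up to absolute constants, which yields criteria for a spectral gap and for discrete spectrum. As an application we answer two questions of Khrabustovskyi and Lotoreichik and identify the "strange term" at the critical scale.

## 1. Introduction

A *mass* is a function $0\le M\in L^\infty_{\rm loc}(\mathbb R^2)$. In $L^2(\mathbb R^2;\mathbb C^2)$ consider
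$$\mathsf D_M=-i(\sigma_1\partial_1+\sigma_2\partial_2)+M\sigma_3,\qquad R_M=(\mathsf D_M-i)^{-1}.$$
The maximal domain lies in $H^1_{\rm loc}$. Cutting off and mollifying shows that $C_c^\infty$ is a core, so $\mathsf D_M$ is self-adjoint. Let $\lambda_1(M)\le\lambda_2(M)\le\dots$ be the min–max values of $|\mathsf D_M|$. Thus $\lambda_1(M)$ is the distance from $0$ to the spectrum.

### Previous results

Khrabustovskyi and Lotoreichik [KL] place one inclusion of size $d$ and total mass $m_\star\varepsilon^2$ in each cell of an $\varepsilon$-lattice. Under uniform regularity assumptions they prove
$$\|R_M-R_{m_\star}\|\le C\,\varepsilon^2d^{-1}\big(\log(\varepsilon/d)\big)^{1/2},$$
provided the right side tends to $0$. They ask whether this restriction is technical or smaller inclusions give a different limit, and whether the rate is sharp. Oscillating periodic and random potentials are treated in [DGJ]. Gaps of weakly coupled antidot lattices are estimated in [BCS].

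For a simply connected domain $\Omega$ with infinite mass boundary conditions, $\lambda_1^2\ge2\pi/|\Omega|$ by [BFSV]. See [D] for recent work on the sharp constant.

For Schrödinger operators the corresponding questions have complete answers in terms of Wiener capacity. These are the criteria of Molchanov and Maz'ya–Shubin [Mo, MS], and the homogenization theory of Marchenko–Khruslov and Cioranescu–Murat [MK, CM]. I know of no such theory for $\mathsf D_M$. One obstacle is that $\|\mathsf D_Mu\|^2$ is not monotone in $M$.

Identify $\mathbb R^2$ with $\mathbb C$. The analytic capacity of a compact set $E$ is
$$\gamma(E)=\sup\Big\{\lim_{z\to\infty}|zg(z)|:\ g\text{ holomorphic off }E,\ |g|\le1,\ g(\infty)=0\Big\}.$$
For open sets one takes the supremum over compact subsets. Tolsa [T] proved that $\gamma$ is semiadditive. Strong subadditivity was proved very recently in [S]; see also [Z].

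### New results

If $M$ has compact support, the equation $\mathsf D_Mu=0$ has a unique continuous solution tending to $(1,0)^T$ at infinity (Section 3). Define
$$\operatorname{cap}(M)=\int M|u|^2 .$$
For any mass $M$ and any disc $S$, put $\operatorname{cap}_M(S)=\operatorname{cap}(M1_S)$. All discs are open.

**Theorem 1 (criterion for homogenization).** Let $M_n$ be arbitrary masses and $\mu$ a bounded mass. Then $\|R_{M_n}-R_\mu\|\to0$ if and only if
$$\lim_{r\to0}\ \limsup_{n\to\infty}\ \sup_{x}\ \frac1{r^2}\Big|\operatorname{cap}_{M_n}(B(x,r))-\int_{B(x,r)}\mu\Big|=0 .$$

**Theorem 2 (uniform error estimates).** Let $0<\varepsilon\le\frac12$ and $\ell=\log(1/\varepsilon)$. The constant $C_\Lambda$ below depends only on $\Lambda$.

(a) Let $M$ be any mass such that $\mu_\varepsilon(x):=\operatorname{cap}_M(B(x,\varepsilon))/(\pi\varepsilon^2)\le\Lambda$ for all $x$. Then
$$\|R_M-R_{\mu_\varepsilon}\|\le C_\Lambda(\varepsilon\ell)^{1/2}.$$

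(b) Let $M=\sum_{k\in\mathbb Z^2}M_k$, where the mass $M_k$ vanishes outside $B(\varepsilon k,\varepsilon/4)$ and $\operatorname{cap}(M_k)\le\Lambda\varepsilon^2$. Let $\mu=\varepsilon^{-2}\operatorname{cap}(M_k)$ on the lattice cell centred at $\varepsilon k$. Then
$$\|R_M-R_\mu\|\le C_\Lambda\,\varepsilon\ell .$$

**Corollary 3.** (a) Let $D\subset B(0,1)$ be open and nonempty, and let $m_\star>0$ and $0<d\le\varepsilon/4$. Let $M$ equal $m_\star\varepsilon^2/|dD|$ on the sets $\varepsilon k+dD$ and zero elsewhere. Put
$$t=\varepsilon^2/d,\qquad \mu(t)=t^{-1}\operatorname{cap}\big(tm_\star|D|^{-1}1_D\big).$$
Then $\|R_M-R_{\mu(t)}\|\le C_{m_\star}\varepsilon\ell$. The function $\mu$ is positive, continuous and nonincreasing, and
$$m_\star-O(t^2)\le\mu(t)<m_\star,\qquad \lim_{t\to\infty}t\mu(t)=2\pi\gamma(D).$$
For the unit disc, $\mu(t)=2\pi t^{-1}I_1(m_\star t/\pi)/I_0(m_\star t/\pi)$, where $I_0,I_1$ are modified Bessel functions.

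(b) Let $M=\sum_{k\in\mathbb Z^2}M_0(\cdot-k)$, where the mass $M_0$ vanishes outside $B(0,1/4)$. As $\kappa=\operatorname{cap}(M_0)\to0$, uniformly in $M_0$,
$$\lambda_1(M)=\kappa+O\big(\kappa^2\log(1/\kappa)\big).$$

Part (a) answers the questions of [KL]:

- The limit is $\mathsf D_{m_\star}$ **if and only if** $\varepsilon^2/d\to0$.
- At the scale $d\sim\varepsilon^2$ a strictly smaller mass appears. For $d\ll\varepsilon^2$ the limit is massless.
- For $d=\varepsilon^\varkappa$ with $1<\varkappa<2$, the error is $O(\varepsilon\ell+\varepsilon^{4-2\varkappa})$. So the rate in [KL] is not sharp.

Call a disc $B$ of radius $r$ *negligible* if $\operatorname{cap}_M(B)\le r$. Let $r_j(M)\in(0,\infty]$ be the supremum of those $r$ for which there are $j$ disjoint negligible discs of radius $r$.

**Theorem 4 (all min–max values).** There are absolute constants $c,C>0$ such that, for every mass $M$ and every $j\ge1$,
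$$\frac c{r_j(M)}\le\lambda_j(M)\le\frac C{r_j(M)} .$$
In particular:

- $\mathsf D_M$ has a gap at $0$ if and only if negligible discs have bounded radii.
- The spectrum is discrete if and only if, for each $r$, the centres of negligible discs of radius $r$ form a bounded set.
- If $M\le M'$, then $\lambda_j(M)\le (C/c)\lambda_j(M')$.

Now let $\Omega$ be a bounded smooth domain with outer normal $n$. Let $\mathsf D^\Omega$ be $-i\sigma\cdot\nabla$ on $H^1(\Omega;\mathbb C^2)$ with the infinite mass boundary condition $u=-i\sigma_3(\sigma\cdot n)u$. Let $\lambda_j(\Omega)$ be the eigenvalues of $|\mathsf D^\Omega|$. Define $r_j(\Omega)$ as above, calling $B$ negligible if $2\pi\gamma(B\setminus\overline\Omega)\le r$.

**Corollary 5.** We have $c/r_j(\Omega)\le\lambda_j(\Omega)\le C/r_j(\Omega)$. Hence $\lambda_j(\Omega)^2\ge c'j/|\Omega|$, whatever the topology of $\Omega$. If $\Omega$ is simply connected, $\lambda_1(\Omega)$ is comparable to the reciprocal of its inradius. All constants are absolute.

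The last theorem describes the functional $\operatorname{cap}$.

**Theorem 6.** On compactly supported masses, $\operatorname{cap}$ is nondecreasing and has the following properties.

(i) For bounded open $U$, $\operatorname{cap}(t1_U)\uparrow2\pi\gamma(U)$ as $t\to\infty$.

(ii) $\operatorname{cap}(M+M_1+M_2)+\operatorname{cap}(M)\le\operatorname{cap}(M+M_1)+\operatorname{cap}(M+M_2)$.

(iii) With an absolute constant $C$,
$$\operatorname{cap}(M)\le\inf_{E\text{ compact}}\Big\{2\pi\gamma(E)+\int_{\mathbb C\setminus E}M\Big\}\le C\operatorname{cap}(M).$$

By (iii), Theorem 4 is a criterion of Molchanov's type with analytic capacity in place of Wiener capacity. Parts (i) and (ii) imply the strong subadditivity of $\gamma$. That consequence is the theorem of [S] and is not claimed as new. The proofs of (i) and (ii) use neither [S] nor [T].

The method needs both dimension two and $M\ge0$. The rates in Theorem 2 are not claimed to be optimal.

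### Quoted results

Besides standard elliptic theory we use the following facts.

- **(F1)** For compact $E$, $|E|\le\pi\gamma(E)^2$. If $E$ is also connected, $\gamma(E)\ge\frac14\operatorname{diam}E$. See [G].
- **(F2)** Every compact $E$ carries a nonnegative measure $\omega$ with $|z^{-1}*\omega|\le1$ a.e. and $\gamma(E)\le C\omega(E)$, where $C$ is absolute [T].
- **(F3)** For a bounded smooth domain $\Omega$ and $M_t=t1_{\mathbb C\setminus\overline\Omega}$, we have $R_{M_t}\to(\mathsf D^\Omega-i)^{-1}\oplus0$ in norm as $t\to\infty$ [BCLS]. This is used only for Corollary 5.

## 2. Preliminaries

We write $\bar\partial=\partial_1+i\partial_2$, which is **twice** the usual operator, and $Kh=(2\pi z)^{-1}*h$. Then $\bar\partial Kh=h$. If $F$ is locally integrable and holomorphic at infinity, and $\bar\partial F$ is a finite measure, then
$$F=F(\infty)+K\bar\partial F=F(\infty)+\frac1{2\pi z}\int\bar\partial F+O(z^{-2}).\tag{2.1}$$
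The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm. Constants in $\lesssim$ are absolute unless stated otherwise.

**The real form.** For scalar functions $w$ put
$$Lw=L_Mw=\bar\partial w-M\bar w,\qquad A_Mw=-i\,\overline{L_Mw}.$$
Regard $L^2(\mathbb C)$ as a real Hilbert space with $\langle v,w\rangle=\operatorname{Re}\int v\bar w$. The map $\iota w=2^{-1/2}(w,-i\bar w)^T$ identifies its complexification with $L^2(\mathbb R^2;\mathbb C^2)$. A direct computation gives $i\mathsf D_M\iota=\iota A_M$.

Thus $A_M$ is skew-adjoint, and $R_M$ is $i$ times the complexification of $(1+A_M)^{-1}$. Moreover
$$\lambda_j(M)=\inf_{V}\ \max_{0\ne w\in V}\|Lw\|/\|w\|,\tag{2.2}$$
where $V$ runs over real $j$-dimensional subspaces of $C_c^\infty$, or equivalently of the operator domain.

**The product rule.** For $v,w\in H^1_{\rm loc}$,
$$\bar\partial(vw)=2M\operatorname{Re}(v\bar w)+vLw+wLv.\tag{2.3}$$
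Taking $v=w\in C_c^\infty$ and integrating gives
$$\int M|w|^2\le\|w\|\|Lw\|,\qquad\|\bar\partial(w^2)\|_{L^1}\le4\|w\|\|Lw\|.\tag{2.4}$$
These bounds do not involve the size of $M$. They replace the $H^1$ estimate of [KL].

**A mean value formula.** Fix a radial $0\le\phi\in C_c^\infty(B(0,1))$ with $\int\phi=1$, and put $\phi_s=s^{-2}\phi(\cdot/s)$. Then $K\phi_s(z)=(2\pi z)^{-1}\int_{B(0,|z|)}\phi_s$. So $k_s=(2\pi z)^{-1}-K\phi_s$ satisfies
$$F=\phi_s*F+k_s*\bar\partial F,\qquad|k_s|\le\frac{1_{B(0,s)}}{2\pi|z|},\qquad\|k_s\|_{L^1}\le s.\tag{2.5}$$

**Weak $L^2$.** Let $\|G\|_*=\sup_{t>0}t\,|\{|G|>t\}|^{1/2}$, which is a quasi-norm. The bound $\int_E|z-\zeta|^{-1}dz\le2\sqrt{\pi|E|}$, where $dz$ is area measure, gives
$$\big\||z|^{-1}*|h|\big\|_*\lesssim\|h\|_{L^1}.\tag{2.6}$$
If $G\ge0$, $\|G\|_*\le a$ and $B$ is a disc of radius $r$, the layer cake formula gives
$$\int_B\min(G,G^2)\lesssim a^2\log(2+r/a).\tag{2.7}$$

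## 3. The capacity of a mass

In this section all masses have compact support. The first lemma is the Bers–Vekua similarity principle [Ve].

**Lemma 3.1.** Let $b$ be bounded, complex valued and compactly supported. For each $\xi\in\mathbb C$ there is a unique $Z\in C(\hat{\mathbb C})$ with $\bar\partial Z=b\bar Z$ and $Z(\infty)=\xi$. For each $z$, the real-linear map $\xi\mapsto Z(z)$ has positive determinant. For $b$ supported in a fixed disc, $Z$ depends smoothly on $b$ in the $L^3$ norm.

*Proof.* Any solution lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$. Put $s=K(b\bar Z/Z)$, reading the quotient as $0$ where $Z=0$. Then $Ze^{-s}$ is entire and bounded, so $Z=\xi e^s$.

The real-linear operator $Z\mapsto K(b\bar Z)$ is compact on $C(\hat{\mathbb C})$, and its norm is $O(\|b\|_{L^3})$ for $b$ supported in a fixed disc. By the first paragraph, the identity minus this operator is injective, hence invertible. This gives existence, uniqueness and smooth dependence.

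If $\xi\neq0$, then $Z$ has no zeros. So the determinant never vanishes, and it equals $1$ at infinity. ∎

Let $W_\xi$ be the solution for $b=M$, and write $W_\xi=\xi p+\bar\xi q$. Then
$$\bar\partial p=M\bar q,\quad\bar\partial q=M\bar p,\quad p(\infty)=1,\quad q(\infty)=0,\quad J:=|p|^2-|q|^2>0.$$
The spinor in the definition of $\operatorname{cap}$ is $(p,-i\bar q)^T$. It is unique by Lemma 3.1 and the real form. Put
$$\nu=M(|p|^2+|q|^2)=\tfrac12M(|W_1|^2+|W_i|^2),$$
so that $\operatorname{cap}(M)=\int\nu$.

By (2.1) and (2.3),
$$W_\xi^2-\xi^2=K(2M|W_\xi|^2).\tag{3.1}$$
Comparing coefficients of $1/z$ gives $|\xi|^2\int M\bar p+\xi^2\int M\bar q=\int M|W_\xi|^2$. The right side is real for all $\xi$, so $\int M\bar q=0$. Therefore
$$\int M|W_\xi|^2=|\xi|^2\operatorname{cap}(M),\qquad W_\xi=\xi+\frac{\operatorname{cap}(M)\,\bar\xi}{2\pi z}+O(z^{-2}).\tag{3.2}$$

On masses supported in a fixed disc, $\operatorname{cap}$ is continuous in the $L^3$ norm. The dilation $M\mapsto s^{-1}M(\cdot/s)$ multiplies $\operatorname{cap}$ by $s$. For any mass it divides $\lambda_j$ by $s$.

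### 3.1. An extremal problem

The following is a finite-mass version of Garabedian's duality (see [G]). Call $g\in C(\hat{\mathbb C})$ *admissible* for $M$ if
$$g(\infty)=0,\qquad|g|\le1,\qquad|\bar\partial g|\le M(1-|g|^2).$$
Suppose $g$ is admissible and $\bar\partial P=M\bar Q+h$. Then
$$\operatorname{Re}\bar\partial(gP^2)\le M\big(|P|^2-|gP|^2+2|gP||Q|\big)+2|P||h|\le M(|P|^2+|Q|^2)+2|P||h|.\tag{3.3}$$

Take $(P,Q,h)=(p,q,0)$ and integrate. Since $gp^2$ and $g$ have the same coefficient of $1/z$, we get $\operatorname{Re}\int\bar\partial g\le\operatorname{cap}(M)$.

The function
$$f=q/p$$
satisfies $|f|<1$ and $\bar\partial f=MJ/p^2$, so $|\bar\partial f|=M(1-|f|^2)$. By (3.2), $\int\bar\partial f=\operatorname{cap}(M)$. Hence
$$\operatorname{cap}(M)=\max\Big\{\Big|\int\bar\partial g\Big|:\ g\text{ admissible for }M\Big\}.\tag{3.4}$$
In particular $\operatorname{cap}$ is nondecreasing. Also $\operatorname{cap}(M)\le2\pi\gamma(E)$ whenever $M$ vanishes off a compact set $E$.

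For $M\ne0$ we have
$$(1-\|KM\|_\infty^2)\int M\le\operatorname{cap}(M)<\int M.\tag{3.5}$$
For the lower bound, assume $\|KM\|_\infty<1$ and take $g=(1-\|KM\|_\infty^2)KM$. For the upper bound, note that $\operatorname{cap}(M)\le\int M(1-|f|^2)$. If $f$ vanished a.e. on $\{M>0\}$, so would $\nabla f$, contradicting $|\bar\partial f|=M(1-|f|^2)$.

*Proof of Theorem 6(i).* Exhausting $U$ by compact sets and using continuity gives $\operatorname{cap}(t1_U)\le2\pi\gamma(U)$.

Conversely, let $g$ compete in the definition of $\gamma(E)$, where $E\subset U$ is compact. Extend $g$ by zero on $E$. For $0<a<1$ and small $s$, the function $a\,\phi_s*g$ is admissible for $t1_U$ once $t$ is large. It equals $ag$ near infinity. Apply (3.4). ∎

### 3.2. Proof of Theorem 6(ii)

Write $[a,b]=\operatorname{Im}(\bar ab)$, so that $J=[W_1,W_i]$. Let $W'$ belong to a second mass $M'$. Then $\operatorname{Im}\bar\partial(W_1W'_i)=(M-M')[W_1,W'_i]$. Integrating and using (3.2) gives
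$$\operatorname{cap}(M)-\operatorname{cap}(M')=\int(M-M')[W_1,W_i'].$$
Consequently, for any mass $N$,
$$\frac d{dt}\operatorname{cap}(M+tN)=\int N\,J_{M+tN}.\tag{3.6}$$
So it suffices to prove that **$J_M(x)$ is nonincreasing in $M$ for each $x$**. This also shows that $t\mapsto\operatorname{cap}(tN)$ is concave.

*Green functions.* Apply Lemma 3.1 with $b=M\,(z-x)/\overline{(z-x)}$, and choose the solution with $Z(x)=\bar a$. Then $V^x_a=Z/(2\pi(z-x))$ satisfies
$$LV_a^x=\bar a\,\delta_x,\qquad V^x_a(\infty)=0.$$
For $y\ne x$ define real-linear maps of $\mathbb C$ by
$$X\xi=W_\xi(x),\quad Y\xi=W_\xi(y),\quad\Gamma a=V^x_a(y),\quad\Gamma'a=V^y_a(x),\quad T=Y^{-1}\Gamma X.$$
By Lemma 3.1, $\det\Gamma<0$, and hence $\det T<0$.

Let a dot denote the derivative in the direction $N$. Then $L\dot W_\xi=N\overline{W_\xi}$ and $\dot W_\xi(\infty)=0$. Integrate the imaginary part of (2.3) for the three products $V^x_aV^y_b$, $V^x_{X\xi}W_\eta$ and $V^x_a\dot W_\xi$, and use (2.1). This is legitimate because all factors are in $W^{1,p}_{\rm loc}$, $p>2$, apart from the explicit poles. We obtain, respectively,
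$$[a,\Gamma'b]=[\Gamma a,b],\qquad V^x_{X\xi}=\frac{J(x)\bar\xi}{2\pi z}+O(z^{-2}),\qquad[a,\dot W_\xi(x)]=\int N(y)[\Gamma a,Y\xi]\,dy.\tag{3.7}$$
The first identity gives $\Gamma'\Gamma=(\det\Gamma)I$. The third gives
$$\dot J(x)=[X1,\dot W_i(x)]-[Xi,\dot W_1(x)]=\int N(y)J(y)\operatorname{tr}T\,dy.$$
It remains to show that $\operatorname{tr}T\le0$ for fixed $x\ne y$. Since $T$ is continuous in $M\in L^3$, we may assume that $M$ vanishes near $x$ and $y$.

*Cancelling the poles.* The eigenvalues of $T$ are real, say $\alpha>0>\beta$. Choose $|\xi|=1$ with $T\xi=\alpha\xi$, that is, $\Gamma X\xi=\alpha Y\xi$. Since $\det\Gamma=\alpha\beta J(y)/J(x)$,
$$\Gamma'Y\xi=\beta'X\xi,\qquad\beta'=\beta J(y)/J(x)<0.$$
Thus $v_1=V^x_{X\xi}-\alpha W_\xi$ vanishes at $y$, and $v_2=V^y_{Y\xi}-\beta'W_\xi$ vanishes at $x$. So
$$\Phi=v_1v_2+|\alpha\beta'|W_\xi^2$$
has no poles and vanishes at infinity. By (2.3), the function $\rho=\bar\partial\Phi$ is real, bounded and compactly supported, and
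$$\rho=2M\big(\operatorname{Re}(v_1\bar v_2)+|\alpha\beta'||W_\xi|^2\big)\ge-2M|\Phi|.$$
By (2.1) and the second identity in (3.7),
$$\int\rho=-\beta'J(x)-\alpha J(y)=-J(y)\operatorname{tr}T.$$

*The maximum principle.* Let $U=(2\pi)^{-1}\log|z|*\rho$. Then $\Delta U=\rho$ and $\partial_1U-i\partial_2U=K\rho=\Phi$. Hence
$$\Delta U+2M|\nabla U|\ge0.$$
So $U\in W^{2,2}_{\rm loc}$ is a subsolution of a linear elliptic equation with bounded drift. Its maximum on any closed disc is attained on the boundary [GT, Theorem 9.1]. Therefore $U$ cannot tend to $-\infty$ at infinity. This forces $\int\rho\ge0$, that is, $\operatorname{tr}T\le0$. ∎

Passing to the real primitive of a product of two solutions is a device familiar from Smirnov's work on the Ising model [Sm].

### 3.3. The size of $W_\xi-\xi$

Formula (3.1) controls $W_\xi^2$. To control $W_\xi$ itself, we must exclude large regions where $W_\xi\approx-\xi$. This is where Tolsa's theorem enters.

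Let $|\xi|=1$ and $E_\xi=\{\operatorname{Re}(\bar\xi^2W_\xi^2)\le\frac12\}$, which is compact. Take the measure $\omega$ from (F2) for this set. By (3.1) and Fubini's theorem,
$$\tfrac12\omega(E_\xi)\le\Big|\int(W_\xi^2-\xi^2)\,d\omega\Big|=\Big|\int2M|W_\xi|^2K\omega\Big|\le\operatorname{cap}(M).$$
Hence
$$\gamma(E_\xi)\lesssim\operatorname{cap}(M).\tag{3.8}$$

*Proof of Theorem 6(iii).* By (ii), (3.4) and (3.5),
$$\operatorname{cap}(M)\le\operatorname{cap}(M1_E)+\operatorname{cap}(M1_{\mathbb C\setminus E})\le2\pi\gamma(E)+\int_{\mathbb C\setminus E}M.$$
For the other inequality take $E=E_1$. Use (3.8), (3.2) and the fact that $|W_1|^2>\frac12$ off $E_1$. ∎

**Lemma 3.2.** There is $G\ge0$ with $\|G\|_*\lesssim\operatorname{cap}(M)$ such that, for $|\xi|=1$,
$$|W_\xi-\xi|^2\lesssim\min(G,G^2),\qquad|p^2-1|\lesssim G,\qquad|f|\lesssim\min(1,G).$$

*Proof.* The compact set $F_\xi=\{\operatorname{Re}(\bar\xi W_\xi)\le0\}$ has its boundary in $E_\xi$. A compact set and its boundary have the same analytic capacity. So (F1) and (3.8) give $|F_\xi|\lesssim\operatorname{cap}(M)^2$.

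Put $G_\xi=2|W_\xi^2-\xi^2|+4\cdot1_{F_\xi}$. By (2.6) and (3.1), $\|G_\xi\|_*\lesssim\operatorname{cap}(M)$.

Off $F_\xi$ we have $|W_\xi+\xi|\ge\max(1,|W_\xi-\xi|)$. On $F_\xi$ we have $|W_\xi-\xi|^2\le2|W_\xi|^2+2\le G_\xi$ and $G_\xi\ge1$. In both cases $|W_\xi-\xi|^2\le\min(G_\xi,G_\xi^2)$.

Take $G=G_1+G_i$. By linearity in $\xi$, $|p-1|^2+|q|^2\lesssim\min(G,G^2)$. The three bounds follow, using $|f|<1$ and $f=q+f(1-p)$. ∎

## 4. The spectrum

### Proof of Theorem 4

We prove two statements.

- **(U)** If there are $j$ disjoint negligible discs of radius $r$, then $\lambda_j\le C/r$.
- **(L)** If there are not, then $\lambda_j\ge c/r$.

Together with the monotonicity of $\operatorname{cap}$, these imply all assertions of the theorem. By dilation we take $r=1$.

*Proof of (U).* Let $B(x,1)$ be negligible, and let $W$ be the solution $W_1$ for $M1_{B(x,1)}$. By (3.1) and (3.2), $\int_{B(x,s)}|W^2-1|\le2s$.

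Choose a real $\theta\in C_c^\infty(B(x,1))$ with $\theta=1$ on $B(x,\frac34)$ and $|\nabla\theta|\le5$. Then $L(\theta W)=W\bar\partial\theta$, and
$$\|\theta W\|^2\ge\tfrac{9\pi}{16}-\tfrac32>\tfrac14,\qquad\|L(\theta W)\|^2\le25(\pi+2).$$
Disjoint discs give test functions with disjoint supports. Apply (2.2).

*Proof of (L).* Take a maximal disjoint family of negligible unit discs. Let $S$ be the union of the concentric discs of radius $2$. Then $|S|\le4\pi j$, and $B(x,1)$ is not negligible when $x\notin S$.

**Step 1: an estimate off $S$.** We match Laurent coefficients as in Vitushkin's approximation scheme [Vi]. Let $x\notin S$, and translate so that $x=0$. Let
$$f=a_1z^{-1}+a_2z^{-2}+\cdots$$
be the extremal function for $M1_{B(0,1)}$. Then $a_1>1/(2\pi)$ and $|a_2|\le1$. The function
$$F=\frac1{2\pi}\Big(\frac f{a_1}-\frac{a_2f^2}{a_1^3}\Big)$$
satisfies $|F|\lesssim1$, $|\bar\partial F|\lesssim M1_{B(0,1)}$ and $F=(2\pi z)^{-1}+O(z^{-3})$.

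Put $g=(2\pi z)^{-1}-F$. The maximum modulus principle on $|z|>1$ gives
$$|g|\lesssim\eta(z):=\min(|z|^{-1},|z|^{-3}),\qquad\eta\in L^1(\mathbb C).$$
Test the identity $\bar\partial g=\delta_0-\bar\partial F$ against $w^2$, where $w\in C_c^\infty$, and translate back. This gives
$$|w(x)|^2\lesssim\int_{B(x,1)}M|w|^2+\big(\eta*|\bar\partial(w^2)|\big)(x)\qquad(x\notin S).$$
Integrating and using (2.4), we obtain
$$\int_{\mathbb C\setminus S}|w|^2\lesssim\|w\|\|Lw\|.\tag{4.1}$$

**Step 2: an estimate on $S$.** Let $\lambda>\lambda_j$. By (2.2) there are real-orthonormal $w_1,\dots,w_j\in C_c^\infty$ with $\|Lw_k\|\le\lambda$. Put $\mathbf w=(w_1,\dots,w_j)^T$ and $\Psi=\mathbf w\mathbf w^T$. The matrix $\Psi(x)$ has rank at most one, and its operator norm is $|\mathbf w(x)|^2$.

For a unit vector $a\in\mathbb C^j$ we have $\|a^T\mathbf w\|\le|\operatorname{Re}a|+|\operatorname{Im}a|\le\sqrt2$. By Cauchy–Schwarz it follows that
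$$\|\phi_s*\Psi(x)\|_{\rm op}\le2\|\phi_s\|_\infty\lesssim s^{-2}.$$
By (2.4),
$$\int\|\bar\partial\Psi\|_{\rm op}\le2\int\big(M|\mathbf w|^2+|\mathbf w||L\mathbf w|\big)\le4\lambda j.$$
Applying (2.5) to $\Psi$ therefore gives
$$\int_S|\mathbf w|^2\le C|S|s^{-2}+4s\lambda j.$$

Add (4.1) for each $w_k$ and use $|S|\le4\pi j$. We get
$$j=\int|\mathbf w|^2\le Cj\,(s^{-2}+s\lambda+\lambda).$$
Fix $s$ with $Cs^{-2}=\frac12$. Then $\lambda\ge c$. ∎

### Proof of Corollary 5

Let $M_t$ be as in (F3). The numbers $(1+\lambda_j(M_t)^2)^{-1}$ are the max–min values of $R_{M_t}^*R_{M_t}$. So $\lambda_j(M_t)\to\lambda_j(\Omega)$.

By Theorem 6(i), a disc is negligible for $\Omega$ exactly when it is negligible for every $M_t$. Hence (U) holds for $\Omega$.

Suppose $\lambda_j(\Omega)<c/r$. By (L), for each large $t$ there are $j$ disjoint $M_t$-negligible discs of radius $r$. For large $t$ they all meet $\overline\Omega$, since $\operatorname{cap}(t1_B)\to2\pi r$. Along a subsequence they converge to $j$ disjoint discs. By monotonicity and continuity of $\operatorname{cap}$, the limit discs are negligible for each fixed $M_s$, and hence for $\Omega$. So (L) holds for $\Omega$, and the two-sided bound follows.

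By (F1), a negligible disc satisfies $|B\setminus\overline\Omega|\le r^2/(4\pi)$. Hence $j\,r_j(\Omega)^2\le|\Omega|$.

Finally let $\Omega$ be simply connected. If $B(x,r/4)\not\subset\Omega$, then $B(x,r)\setminus\overline\Omega$ contains an arc of diameter at least $3r/4$. Its analytic capacity is at least $3r/16>r/(2\pi)$, so $B(x,r)$ is not negligible. Thus $r_1(\Omega)$ lies between the inradius and four times the inradius. ∎

## 5. Homogenization

In this section implicit constants may depend on $\Lambda$.

### 5.1. Two comparison tools

The first tool is the form criterion of [KL]. Let $M$ and $\mu$ be masses with $\mu\le\Lambda$, and put
$$\mathfrak s(u,w)=\operatorname{Im}\int(uL_Mw+wL_\mu u).$$
For $u=(1+A_\mu)^{-1}a$ and $w=(1-A_M)^{-1}b$ we have
$$\big\langle\big((1+A_M)^{-1}-(1+A_\mu)^{-1}\big)a,b\big\rangle=\langle A_\mu u,w\rangle+\langle u,A_Mw\rangle=-\mathfrak s(u,w).$$
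Here $\|u\|_{H^1}\lesssim\|a\|$ and $\|w\|+\|L_Mw\|\le2\|b\|$. Therefore
$$\|R_M-R_\mu\|\lesssim\sup\big\{|\mathfrak s(u,w)|:\ u,w\in C_c^\infty,\ \|u\|_{H^1}\le1,\ \|w\|+\|L_Mw\|\le1\big\}.\tag{5.1}$$

Note that $\mathfrak s(u,w)=\int(M-\mu)\operatorname{Im}(w\bar u)$. So for two masses $\mu,\mu'\le\Lambda$,
$$\Big|\int(\mu-\mu')F\Big|\le\delta\|\nabla F\|_{L^1}\ \text{ for all }F\in C_c^\infty\quad\Longrightarrow\quad\|R_\mu-R_{\mu'}\|\lesssim\delta.\tag{5.2}$$
This applies when $\mu'$ is the convolution of $\mu$ with a probability density on $B(0,\delta)$. We also use the trivial bound $\|R_\mu-R_{\mu'}\|\le\|\mu-\mu'\|_\infty$.

The second tool compares capacity with the energy of approximate solutions.

**Lemma 5.1.** Let $M$ be a mass and $S$ a disc. Let $W'_\xi,f',\nu'$ belong to $M1_S$. For $w_1,w_2\in H^1_{\rm loc}$ put
$$P=\tfrac12(w_1-iw_2),\qquad h=\tfrac12(Lw_1-iLw_2),\qquad\nu=\tfrac12M(|w_1|^2+|w_2|^2),$$
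$$v_1=w_1+iW_i',\qquad v_2=w_2-iW_1'.$$
Let $0\le\theta\in C_c^\infty$.

(a) If $\theta=1$ on $S$, then
$$\operatorname{cap}_M(S)\le\int\theta\nu+2\int\theta|P||h|+\int|f'||P^2-1||\nabla\theta|.$$

(b) If $\operatorname{supp}\theta\subset S$, then
$$\Big|\int\theta(\nu-\nu')\Big|\le\sum_{k=1}^2\int\big(\theta|v_k||Lw_k|+|v_k|^2|\nabla\theta|\big).$$

*Proof.* (a) With $Q=\frac12(w_1+iw_2)$ we have $\bar\partial P=M\bar Q+h$ and $\nu=M(|P|^2+|Q|^2)$. Integration by parts gives
$$\operatorname{cap}_M(S)=\int\theta\,\bar\partial f'=\int\theta\,\bar\partial(f'P^2)+\int f'(P^2-1)\bar\partial\theta.$$
Since $f'$ is admissible for $M$, the pointwise inequality (3.3) applies.

(b) On $S$ we have $\bar\partial v_1=M(\bar w_1+i\overline{W_i'})+Lw_1$. Hence
$$\tfrac12\operatorname{Re}\bar\partial(v_1^2)=M(|w_1|^2-|W_i'|^2)+\operatorname{Re}(v_1Lw_1).$$
The same identity holds with $v_2,w_2,W_1'$. Add the two, multiply by $\theta$ and integrate by parts. ∎

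### 5.2. The local effective mass

Throughout this subsection assume
$$\operatorname{cap}_M(B(x,3\varepsilon))\lesssim\varepsilon^2\quad\text{for all }x.\tag{5.3}$$
By monotonicity and Theorem 6(ii), this holds in both parts of Theorem 2.

Let $W^x_\xi$ and $\nu^x$ belong to $M1_{B(x,3\varepsilon)}$. Lemma 3.2 and (2.7) give
$$\|W_\xi^x-\xi\|_{L^2(B(x,3\varepsilon))}\lesssim\varepsilon^2\sqrt\ell\,|\xi|.\tag{5.4}$$

**Lemma 5.2.** Let $w\in C_c^\infty$ with $\|w\|+\|Lw\|\le1$. Then $\|w(\cdot+y)-w\|\lesssim\varepsilon\sqrt\ell$ for $|y|\le2\varepsilon$.

*Proof.* Fix $x$. Put $B=B(x,\varepsilon)$, $2B=B(x,2\varepsilon)$, $W=W^x_1$ and
$$e(x)^2=\int_{2B}\big(|w|^2+M|w|^2+|Lw|^2\big).$$
We claim that
$$\|w-\phi_\varepsilon*w\|_{L^2(B)}+\varepsilon\|\bar\partial(\phi_\varepsilon*w)\|_{L^2(B)}\lesssim\varepsilon\sqrt\ell\;e(x).\tag{5.5}$$
The claim is homogeneous in $w$, so in proving it we may assume $e(x)=\varepsilon$. Then (2.3), (5.3), (5.4) and Cauchy–Schwarz give
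$$\|\bar\partial(w^2)\|_{L^1(2B)}+\|\bar\partial(wW)\|_{L^1(2B)}\lesssim\varepsilon^2,\qquad\|w(W-1)\|_{L^1(2B)}\lesssim\varepsilon^3\sqrt\ell.\tag{5.6}$$

Put $a=\phi_\varepsilon*(wW)$, so that $|a|\lesssim1$ on $B$. By (2.5), (2.6) and Lemma 3.2, there is $H\ge0$ with $\|H\|_*\lesssim\varepsilon^2$ such that on $B$
$$|w|^2\lesssim1+H,\qquad|wW-a|\le H,\qquad|W-1|\le H.$$
Where $H\le1$ we get $|w-a|\le|w||W-1|+H\lesssim H$. Where $H>1$ we get $|w-a|^2\lesssim H$. By (2.7), $\|w-a\|_{L^2(B)}\lesssim\varepsilon^2\sqrt\ell$.

On $B$, (5.6) also gives $|a-\phi_\varepsilon*w|\lesssim\varepsilon\sqrt\ell$ and
$$|\bar\partial(\phi_\varepsilon*w)|\le|\phi_\varepsilon*\bar\partial(wW)|+|(\bar\partial\phi_\varepsilon)*(w(W-1))|\lesssim\sqrt\ell.$$
This proves (5.5).

Square (5.5) and integrate over $x$. Use (2.4) and the identity $\|\bar\partial F\|=\|\nabla F\|$. We obtain
$$\|w-\phi_\varepsilon*w\|+\varepsilon\|\nabla(\phi_\varepsilon*w)\|\lesssim\varepsilon\sqrt\ell,$$
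and the lemma follows. ∎

**Proposition 5.3.** Let $\chi\in C_c^\infty(B(0,2\varepsilon))$ be an even probability density with $|\nabla\chi|\lesssim\varepsilon^{-3}$. Put $\chi_x=\chi(\cdot-x)$ and
$$\tilde\mu(x)=\int\chi_x\,\nu^x.$$
Then $0\le\tilde\mu\lesssim1$ and $\|R_M-R_{\tilde\mu}\|\lesssim\varepsilon\ell$.

*Proof.* We have $\chi\lesssim\varepsilon^{-2}$, so $\tilde\mu\lesssim1$ by (5.3). It is continuous by Lemma 3.1. Take $u,w$ as in (5.1). We must show
$$\operatorname{Im}\int(uLw+w\bar\partial u)=\operatorname{Im}\int\tilde\mu\,w\bar u+O(\varepsilon\ell).\tag{5.7}$$

Replace $u$ on the left by $\chi*u=\int u(x)\chi_x\,dx$. By Lemma 5.2 the error is at most
$$\|u-\chi*u\|+\|w-\chi*w\|\lesssim\varepsilon\sqrt\ell.$$
The left side becomes $\int I(x)\,dx$, where
$$I(x)=\operatorname{Im}\int\xi\,(\chi_xLw+w\bar\partial\chi_x),\qquad\xi=u(x).$$

On $B(x,3\varepsilon)$, (2.3) gives $\operatorname{Im}\bar\partial(W^x_\xi w)=\operatorname{Im}(W^x_\xi Lw)$. Hence $\operatorname{Im}\int W^x_\xi(\chi_xLw+w\bar\partial\chi_x)=0$. Subtracting this from $I(x)$ and using (5.4), we find
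$$I(x)=\operatorname{Im}\big(w(x)\tau(\xi)\big)+\mathcal E(x),\qquad\tau(\xi)=-\int(W^x_\xi-\xi)\,\bar\partial\chi_x,$$
where
$$|\mathcal E(x)|\lesssim|u(x)|\sqrt\ell\,\Big(\|Lw\|_{L^2(B(x,2\varepsilon))}+\varepsilon^{-1}\|w-w(x)\|_{L^2(B(x,2\varepsilon))}\Big).$$
Cauchy–Schwarz in $x$ and Lemma 5.2 give $\int|\mathcal E|\lesssim\varepsilon\ell$.

It remains to compute the real-linear map $\tau(\xi)=\tau'\xi+\tau''\bar\xi$. For $|\xi|=1$ use
$$2\xi(W^x_\xi-\xi)=\big((W^x_\xi)^2-\xi^2\big)-(W^x_\xi-\xi)^2.$$
Together with (3.1) and (5.4), this gives
$$\tau'\xi^2+\tau''=\int\chi_xM|W^x_\xi|^2+O(\varepsilon\ell).$$
Averaging over $\xi=1$ and $\xi=i$ gives $\tau''=\tilde\mu(x)+O(\varepsilon\ell)$. Taking imaginary parts for all unit $\xi$ then gives $\tau'=O(\varepsilon\ell)$. So $\tau(\xi)=\tilde\mu(x)\bar\xi+O(\varepsilon\ell|\xi|)$, which proves (5.7). ∎

### 5.3. Proof of Theorem 2

Apply Lemma 5.1 to the mass $M1_{B(x,3\varepsilon)}$, with $(w_1,w_2)=(W_1^x,W_i^x)$ and a disc $S\subset B(x,3\varepsilon)$. Then $Lw_k=0$ and $\nu=\nu^x$.

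Let $H$ be the sum of the functions that Lemma 3.2 gives for $M1_{B(x,3\varepsilon)}$ and $M1_S$. Then $\|H\|_*\lesssim\varepsilon^2$ and
$$|f'||P^2-1|+|v_1|^2+|v_2|^2\lesssim\min(H,H^2).$$
By (2.7), for $\theta$ supported in $B(x,3\varepsilon)$, the error terms in both parts of Lemma 5.1 are
$$O\big(\varepsilon^4\ell\,\|\nabla\theta\|_\infty\big).\tag{5.8}$$

**(a)** Put $\rho=\varepsilon\sqrt{\varepsilon\ell}<\varepsilon$. Take $S=B(y,\varepsilon)$ with $|y-x|<\varepsilon$. Use cutoffs $0\le\theta\le1$ with a transition layer of width $\rho$, placed just inside or just outside $S$. Since $\int\nu'=\operatorname{cap}_M(S)$, we get
$$\int_{B(y,\varepsilon-\rho)}\nu^x-C\frac{\varepsilon^4\ell}\rho\ \le\ \pi\varepsilon^2\mu_\varepsilon(y)\ \le\ \int_{B(y,\varepsilon+\rho)}\nu^x+C\frac{\varepsilon^4\ell}\rho.$$

Integrate against $\phi_\varepsilon(y-x)\,dy$, and put $\chi=\phi_\varepsilon*1_{B(0,\varepsilon)}/(\pi\varepsilon^2)$. The functions $\phi_\varepsilon*1_{B(0,\varepsilon\pm\rho)}$ differ from $\phi_\varepsilon*1_{B(0,\varepsilon)}$ by $O(\rho/\varepsilon)$ uniformly, and $\int\nu^x\lesssim\varepsilon^2$. Hence
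$$\|\tilde\mu-\phi_\varepsilon*\mu_\varepsilon\|_\infty\lesssim\frac\rho\varepsilon+\frac{\varepsilon^2\ell}\rho\lesssim\sqrt{\varepsilon\ell}.$$
Proposition 5.3 and (5.2) complete the proof.

**(b)** Take $\chi=\phi_\varepsilon$, and let $\nu_k$ belong to $M_k$. Only boundedly many discs $B(\varepsilon k,\varepsilon/4)$ meet the support of $\chi_x$.

For each of them use Lemma 5.1(b) with $S=B(\varepsilon k,\varepsilon/2)$ and $\theta=\chi_x\zeta_k$. Here $0\le\zeta_k\in C_c^\infty(S)$ equals $1$ on $B(\varepsilon k,\varepsilon/4)$ and $|\nabla\zeta_k|\lesssim\varepsilon^{-1}$. By (5.8),
$$\Big\|\tilde\mu-\sum_k\phi_\varepsilon*\nu_k\Big\|_\infty\lesssim\varepsilon\ell.$$

Subtract from $\phi_\varepsilon*\nu_k$ the restriction of $\mu$ to the $k$-th cell. The difference is $O(1)$, has integral zero and is supported in $B(\varepsilon k,2\varepsilon)$. By the $L^1$ Poincaré inequality on these discs, (5.2) applies to $\mu$ and $\sum_k\phi_\varepsilon*\nu_k$ with $\delta\lesssim\varepsilon$. Proposition 5.3 completes the proof. ∎

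### 5.4. Proof of Theorem 1

Let $\Lambda=\|\mu\|_\infty+1$.

*Sufficiency.* Let $\mu_{n,r}(x)=\operatorname{cap}_{M_n}(B(x,r))/(\pi r^2)$, and let $\bar\mu_r(x)$ be the mean of $\mu$ over $B(x,r)$. For small $r$ and then large $n$, the hypothesis gives $\mu_{n,r}\le\Lambda$. By Theorem 2(a) and (5.2),
$$\|R_{M_n}-R_\mu\|\lesssim\sqrt{r\log(1/r)}+\|\mu_{n,r}-\bar\mu_r\|_\infty+r.$$
Let $n\to\infty$ and then $r\to0$.

*Necessity.* Fix $r\le\frac14$, and put $\ell=\log(1/r)$, $\rho=r\sqrt{r\ell}$ and $S=B(x,r)$. Fix a real $\zeta\in C_c^\infty$ equal to $1$ on $B(0,1)$. Set
$$u_1=\zeta(\cdot-x),\qquad u_2=iu_1,\qquad w_k=(1+A_{M_n})^{-1}(1+A_\mu)u_k.$$
Norm resolvent convergence gives $w_k\to u_k$ in $L^2$. Since $A_{M_n}w_k-A_\mu u_k=u_k-w_k$, also $L_{M_n}w_k\to L_\mu u_k$. These limits, and all $o(1)$ terms below, are uniform in $x$.

On $B(x,1)$ we have $L_\mu u_1=-\mu$ and $L_\mu u_2=i\mu$. So, in the notation of Lemma 5.1 for the mass $M_n$, we have $P\to1$ and $h\to0$ in $L^2(B(x,1))$.

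Let $\theta$ be the translate by $x$ of a fixed cutoff supported in $B(0,1)$. By (2.3),
$$\int\theta M_n|w_k|^2=-\operatorname{Re}\int\big(\tfrac12w_k^2\,\bar\partial\theta+\theta w_kL_{M_n}w_k\big)=\int\theta\mu+o(1).$$
Lemma 5.1(a), with a transition layer of width $\rho$, now gives
$$\operatorname{cap}_{M_n}(S)\le\int_S\mu+Cr\rho+o(1).$$

In particular $\operatorname{cap}_{M_n}(S)\lesssim r^2$ for large $n$. By Lemma 3.2 and (2.7), $\|v_k\|_{L^2(S)}\lesssim r^2\sqrt\ell+o(1)$. Then Lemma 5.1(b) gives
$$\int_S\mu\le\operatorname{cap}_{M_n}(S)+C\big(r\rho+r^3\sqrt\ell+r^4\ell/\rho\big)+o(1).$$
Thus the $\limsup$ in Theorem 1 is $O(\sqrt{r\ell})$, which tends to $0$ with $r$. ∎

### 5.5. Proof of Corollary 3

(a) By dilation, each inclusion has capacity
$$d\cdot\operatorname{cap}(tm_\star|D|^{-1}1_D)=\varepsilon^2\mu(t).$$
By (3.5), $m_\star-O(t^2)\le\mu(t)<m_\star$. So Theorem 2(b) applies with $\Lambda=m_\star$.

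Positivity and continuity of $\mu$ follow from Lemma 3.1. Monotonicity follows from the concavity noted after (3.6). The limit of $t\mu(t)$ is Theorem 6(i).

For the mass $a1_{B(0,1)}$ the solution is explicit. Inside the disc,
$$p=\frac{I_0(a|z|)}{I_0(a)},\qquad q=\frac{I_1(a|z|)}{I_0(a)}\,\frac{\bar z}{|z|}.$$
Outside, $p=1$ and $q=I_1(a)/(I_0(a)z)$. By (3.2), $\operatorname{cap}(a1_{B(0,1)})=2\pi I_1(a)/I_0(a)$.

(b) Take $\varepsilon=\kappa$ and $M'=\varepsilon^{-1}M(\cdot/\varepsilon)$. Each inclusion of $M'$ has capacity $\varepsilon^2$, so Theorem 2(b) gives $\|R_{M'}-R_1\|\lesssim\varepsilon\ell$. Since $\|R_{M'}\|=(1+\lambda_1(M')^2)^{-1/2}$, we get
$$\lambda_1(M)/\kappa=\lambda_1(M')=1+O(\varepsilon\ell).\qquad∎$$
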